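# Diophantine systems in weakly mixing sets: polynomial right-hand sides and Pythagorean triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fish characterized the linear systems that are solvable in every weakly mixing (WM) set of positive integers. We extend the characterization to all systems $Bx=p(z)$, where $p$ is an arbitrary vector of polynomials and $z$ must also lie in the set. We also count the solutions. We then prove that every normal set contains a Pythagorean triple, answering a question of Fish, and that some WM sets contain none.

## 1. Introduction

A set $A\subset\mathbb N=\{1,2,\dots\}$ is a *WM set* if its density $d(A)$ is positive and $1_A$ is generic for a weakly mixing shift-invariant measure. It is *normal* if this measure is the fair-coin measure. Call a system of equations *WM-regular* if it has a solution with all variables in $A$, for every WM set $A$. We write $\mathbb E$ for averages.

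### 1.1 Previous results

The main theorem of Fish's thesis [F1], published in [F2], characterizes the WM-regular **linear** systems. Fish also studied the family
$$x+y_1=p_1(z),\quad\dots,\quad x+y_l=p_l(z).\tag{1}$$
He proved that (1) is WM-regular if the $p_i$ have equal degrees, positive leading coefficients and nonconstant differences, and that it is not if two degrees differ by at least two [F1, F3]. A difference of exactly one was left open. Further particular patterns were found in [K] and [BDM]. I know of no classification beyond linear systems.

Fish also asked whether every normal set contains a solution of $x^2+y^2=z^2$ [F1, §5.3], [F4]. Frantzikinakis, Klurman and Moreira [FKM] proved that every set of positive multiplicative density contains two members of such a triple. Heule, Kullmann and Marek [HKM] proved by computer that every two-colouring of $\mathbb N$ has a monochromatic triple, and Leng [L] recently gave an analytic proof. The estimates of [L] can be adapted to densities strictly above $1/2$. The density $1/2$ of a normal set is their equality case.

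### 1.2 The classification

Let $B$ be a rational matrix with $k$ columns and $p$ a vector of polynomials in $\mathbb Q[z]$. Consider the system
$$Bx=p(z)\tag{2}$$
in the unknowns $z,x_1,\dots,x_k$. An *identity* of (2) is an equation satisfied by all its real solutions.

We make two trivial reductions. If $p(z)$ does not always lie in the column space of $B$, then only finitely many $z$ occur, and (2) is not WM-regular. If $x_j=x_i$ (with $i\ne j$) or $x_j=z$ is an identity, we eliminate $x_j$. Call (2) *reduced* if neither applies.

Put $P(z)=\{x\in[0,\infty)^k:Bx=p(z)\}$. The vertices of this polyhedron are among finitely many polynomial functions of $z$, and its recession cone does not depend on $z$. So either $P(z)$ is empty for all large $z$, or for all large $z$ the coordinate $x_i$ ranges from $m_i(z)$ to $M_i(z)$. Here $m_i$ is a polynomial, and $M_i$ is a polynomial or $\infty$. Set
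$$d_i=\deg M_i,\qquad e_i=\deg(M_i-m_i),$$
with $d_i=e_i=\infty$ if $M_i=\infty$.

Call $x_i$ **wide** if $e_i=d_i\ge1$, and **narrow** if $d_i<\infty$ and $e_i=d_i-1\ge1$. Call an integer $z$ *admissible* if (2) has a solution $x\in\mathbb Z^k$.

**Theorem 1.** *A reduced system (2) is WM-regular if and only if all of the following hold.*

* **(A)** *Some integer is admissible.*
* **(B)** *$P(z)$ is nonempty for large $z$, and every $x_i$ is wide or narrow.*
* **(C)** *In every identity $x_j=\lambda x_i+r(z)$, with $i\neq j$, $\lambda\in\mathbb Q\setminus\{0\}$ and $r\in\mathbb Q[z]$, the polynomial $r$ is nonconstant and both $x_i$ and $x_j$ are wide.*

*Suppose these conditions hold. Fix a sufficiently large integer $K$, and put $Z(z)=P(z)\cap[0,z^K]^k\cap\mathbb Z^k$. Then for any WM sets $A_1,\dots,A_k$,*
$$\frac{|Z(z)\cap(A_1\times\dots\times A_k)|}{|Z(z)|}\longrightarrow\prod_{i=1}^k d(A_i)\tag{3}$$
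*as $z\to\infty$ through the admissible integers outside a set of density zero.*

For constant $p$, the conditions say that there is an integer solution, that $\ker B$ contains a positive vector, and that no two variables are affinely related. This is an equivalent form of Fish's linear theorem.

Narrow variables have no linear counterpart. For $d\ge1$, the system
$$x+y+u=z,\qquad x+2y+w=z^d$$
is WM-regular exactly when $d\le2$, and $w$ is narrow when $d=2$. In contrast, $x+y=z,\ x+w=z^2$ satisfies (A) and (B) but is not WM-regular.

**Corollary 2.**

1. *For distinct $p_1,\dots,p_l\in\mathbb Z[z]$, system (1) is WM-regular if and only if the $p_i$ have the same positive degree, positive leading coefficients and nonconstant differences.*
2. *Suppose $B$ has full row rank and $\ker B$ contains a vector with positive entries. Let $p$ be any vector of rational polynomials in $z_1,\dots,z_s$. Then $Bx=p(z_1,\dots,z_s)$ is WM-regular if and only if it has an integer solution and has no identity $x_j=\lambda x_i+c$ with constants $(\lambda,c)\ne(1,0)$.*

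The criterion in Theorem 1 is decidable. No decidable criterion can cover all Diophantine equations. Indeed, $u+v-w=c$ is WM-regular for every $c\in\mathbb Z$. Hence $Q(u_1+v_1-w_1,\dots,u_s+v_s-w_s)=0$ is WM-regular exactly when $Q$ has an integer zero, and this is undecidable by Matiyasevich's theorem.

### 1.3 Pythagorean triples

The Pythagorean equation lies outside the class (2), and its behaviour depends on the density. *Upper multiplicative density* means upper density along some Følner sequence in $(\mathbb N,\times)$.

**Theorem 3.**

1. *There is a constant $\delta_*<1/2$ such that every WM set of density greater than $\delta_*$ contains a Pythagorean triple. So does every set of upper multiplicative density greater than $\delta_*$. In particular, every normal set contains a Pythagorean triple.*
2. *There is a WM set with no Pythagorean triple. It can be chosen generic for the Bernoulli measure of density $1/(3\mathrm e)$.*

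Part 1 answers Fish's question and is a density strengthening of the two-colour theorem of [HKM, L]. Its proof uses results of [FH] and [FKM], stated in §5.1.

## 2. Necessity in Theorem 1

The following random construction is in the spirit of Fish's construction for $ax=by+c$.

**Lemma 4.** *Let $\lambda\in\mathbb Q\setminus\{0\}$ and $r\in\mathbb Q[z]$, with $(\lambda,r)\ne(1,0)$. Let $a>0$, $d\ge2$ and $D\ge0$, and put*
$$\zeta(n)=\lfloor (n/a)^{1/d}\rfloor,\qquad \phi_s(n)=\frac{n-r(\zeta(n)+s)}{\lambda}.$$
*There is a WM set $A$ such that $\phi_s(n)\notin A$ for all $n\in A$ and all integers $|s|\le D$.*

*Proof.* Take independent fair bits $\omega(y)$, $y\in\mathbb Q$, and let
$$A=\{n\in\mathbb N:\ \omega(n)=1,\ \ \omega(\phi_s(n))=0\text{ for all }|s|\le D\}.$$
The avoidance property is immediate. We claim that there is a stationary, finitely dependent process $(\xi_h)$ of positive mean with the following property: for each $H$, the vector $(1_A(n+h))_{0\le h\le H}$ has the law of $(\xi_h)_{0\le h\le H}$ for all $n$ outside a set of density zero.

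If $\lambda=1$ and $r$ is constant, then $1_A$ is itself such a process. Otherwise, discard the $n$ for which $\zeta$ is not constant on $[n,n+H]$. Also discard those for which $n+h'=\phi_s(n+h)$ for some $h,h',s$. This equation reads
$$(\lambda-1)n+\lambda h'-h+r(\zeta(n)+s)=0.$$
If $\lambda\neq1$, it has $O(1)$ solutions for each value of $\zeta(n)$. If $\lambda=1$, it has finitely many solutions. So we discard $O(\sqrt N)$ integers up to $N$.

For the remaining $n$, we have $\phi_s(n+h)=\phi_{s'}(n+h')$ exactly when
$$h-h'=r(\zeta(n)+s)-r(\zeta(n)+s').$$
If $\deg r\ge2$ and $n$ is large, this forces $(s,h)=(s',h')$, and the $\xi_h$ are independent. If $r=r_1z+r_0$, we may take
$$\xi_h=\omega'(h)\prod_{|s|\le D}\bigl(1-\omega''(h-r_1s)\bigr),$$
where $\omega',\omega''$ are independent copies of $\omega$. This proves the claim.

Each bit $\omega(y)$ affects $1_A(n)$ for only $O(\sqrt N)$ integers $n\le N$, since $n$ is determined by $\phi_s(n)$, $s$ and $\zeta(n)$. Hence the frequency of a given word in $1_A|_{[1,N]}$ has variance $O(N^{-1/2})$. Apply Chebyshev's inequality and Borel–Cantelli along fourth powers $N$, and interpolate. Almost surely $1_A$ is generic for the law of $(\xi_h)$. This law is finitely dependent, hence mixing. ∎

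Now suppose that the reduced system (2) is WM-regular. Clearly (A) holds. Deleting a set of density zero from a WM set leaves a WM set. So for any $z_0$ there are positive solutions with $z\ge z_0$, and no variable is confined to a set of density zero on these solutions. In particular, $P(z)$ is eventually nonempty and $M_i(z)\gg z$ for every $i$.

Let $V$ be the real kernel of $B$. If the $i$th coordinate vanishes on $V$, then $x_i$ is a polynomial in $z$. By the previous paragraph this polynomial is $\lambda z+c$ with $\lambda\ne0$. Since the system is reduced, $(\lambda,c)\neq(1,0)$, and Lemma 4 with $r=c$ gives a contradiction. So no coordinate vanishes on $V$.

For each $i$ choose a point of $P(z)$ with $x_i\gg z$. The average of these points has all coordinates $\gg z$. Thus $P(z)$ contains a ball of radius $\gg z$ in a translate of $V$, and all $e_i\ge1$. If $d_i<\infty$ and $e_i\le d_i-2$, then $x_i$ takes only
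$$O\Big(\sum_{z\ll N^{1/d_i}}z^{e_i}\Big)=o(N)$$
values up to $N$, which is impossible. This proves (B).

Finally, consider an identity $x_j=\lambda x_i+r(z)$. Lemma 4 excludes constant $r$. Suppose that one of the two variables is narrow; by symmetry, let it be $x_j$. Then $x_j=az^d+O(z^{d-1})$, with $a>0$ and $d\ge2$. So $|z-\zeta(x_j)|\le D$ for a constant $D$, and $x_i=\phi_s(x_j)$ for some $|s|\le D$. Lemma 4 again gives a contradiction. This proves (C).

## 3. Sufficiency in Theorem 1

### 3.1 WM sequences

A *WM sequence* is a function $g(t)=F(S^ty)$ on $\mathbb Z$. Here $S$ is a homeomorphism of a compact metric space, $F$ is real and continuous, and $y$ is generic, under both $S$ and $S^{-1}$, for a weakly mixing measure $\mu$. Its *mean* is $\bar g=\int F\,d\mu$. We use four facts.

* We have $\sum_{t\in I}(g(t)-\bar g)=o(M)$, uniformly over intervals $I\subset[-M,M]$.
* The sequences $g(t)-\bar g$ and $g(t)g(t+h)$ are WM sequences.
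* For integers $a\ne0$ and $b$, the sequence $g(at+b)$ is a WM sequence of mean $\bar g$. Indeed, any limit of empirical measures along the progression is $S^a$-invariant and at most $|a|\mu$. It equals $\mu$ because $S^a$ is ergodic.
* If $\bar g=0$ and $a\neq0$, then the absolute value of the mean of $g(t)g(t+ah)$ tends to $0$ on average over $h$. This is weak mixing.

Let $T$ be the shift on $\Omega=\{0,1\}^{\mathbb Z}$, and let $\mu_i$ be the two-sided measure associated with $A_i$. Extend $1_{A_i}$ to a point $\omega_i\in\Omega$ by setting $\omega_i(0)=0$ and copying the negative coordinates of a $\mu_i$-typical point. Then $\omega_i$ is generic in both directions.

The next lemma is proved by Bergelson's PET induction [B], which Fish also used for (1).

**Lemma 5.** *Let $e\ge1$. Let $r_0,\dots,r_l\in\mathbb Z[n]$ have degree at most $e$ and pairwise nonconstant differences. Let $g_0,\dots,g_l$ be WM sequences. Then for every $R>0$,*
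$$\mathbb E_{N<n\le2N}\ \max_I\ N^{-e}\Big|\sum_{t\in I}\Big(\prod_{i=0}^l g_i(t+r_i(n))-\prod_{i=0}^l\bar g_i\Big)\Big|\longrightarrow0,$$
*where $I$ ranges over the intervals in $[-RN^e,RN^e]$.*

*Proof.* As $R$ is arbitrary, the statement is unchanged if we subtract the same integer polynomial of degree at most $e$ from every $r_i$. So assume $r_0=0$. Let $w_d$ be the number of distinct leading coefficients of the $r_i$ of degree $d$. We induct on the weight $(w_e,\dots,w_1)$, ordered lexicographically. The case $l=0$ is the first fact above.

Expand $g_i=\bar g_i+(g_i-\bar g_i)$ for $i\ge1$. Subfamilies do not have larger weight, so we may assume $l\ge1$ and $\bar g_1=\dots=\bar g_l=0$. By finely subdividing $[-R,R]$, it suffices to treat a single interval $I=(\alpha N^e,\beta N^e]$, independent of $n$.

Replace the absolute value by a sign $b_n$. Apply Cauchy–Schwarz in $t$, and then van der Corput's inequality to the vectors $b_n\prod_{i\ge1}g_i(\cdot+r_i(n))$. For every $H$, the square of the limit superior in question is
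$$\ll\frac1H+\mathbb E_{h\le H}\limsup_{N\to\infty}\ \mathbb E_n\Big|N^{-e}\sum_{t\in I}\prod_{i=1}^l g_i(t+r_i(n))\,g_i(t+r_i(n+h))\Big|.$$

If $r_i$ is linear with slope $c_i$, merge its two factors into the WM sequence $g_i(t)g_i(t+c_ih)$, evaluated at $t+r_i(n)$. The polynomials that remain have pairwise nonconstant differences for all but finitely many $h$. This is because, when $\deg r_i\ge2$, the difference $r_i(n+h)-r_j(n)$ is constant for at most one $h$.

Let $r_1$ have the least degree $d$ among $r_1,\dots,r_l$, and subtract it from all these polynomials. This preserves $w_e,\dots,w_{d+1}$ and lowers $w_d$ by one. By induction, the inner limit superior is $\beta-\alpha$ times the absolute value of the product of the means.

That product is zero if some $r_i$ with $i\geq1$ is nonlinear. Otherwise it has the mean of $g_1(t)g_1(t+c_1h)$ as a factor. In both cases the bound tends to $0$ as $H\to\infty$. ∎

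### 3.2 Geometry of the fibres

Assume (A)–(C), and put $\Lambda=V\cap\mathbb Z^k$. Let $K\geq1$ exceed the degrees of all vertices of $P(z)$, and put $P^*(z)=P(z)\cap[0,z^K]^k$. Throughout, $z$ is large.

A bounded coordinate has the same range on $P^*(z)$ as on $P(z)$. For an unbounded coordinate, the maximum and the length of its range on $P^*(z)$ are both $\asymp z^K$. For such coordinates we redefine $d_i=e_i=K$.

The vertices of $P^*(z)$ are polynomials in $z$ and include those of $P(z)$. Their average $c(z)$ therefore satisfies $c_i(z)\asymp z^{d_i}$ and $z^K-c_i(z)\gg z^K$. So for some $\kappa>0$,
$$c(z)+v\in P^*(z)\quad\text{whenever }v\in V\text{ and }|v_i|\le\kappa z^{e_i}\text{ for all }i.\tag{4}$$

For each $i$, subtract a vertex minimizing $x_i$ from one maximizing it, and take the coefficient of $z^{e_i}$. Clearing denominators gives $w^{(i)}\in\Lambda$ with
$$w^{(i)}_i\ne0,\qquad w^{(i)}_j=0\ \text{ if }e_j<e_i.$$

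Fix a small $\varepsilon>0$ and a basis $(u_\alpha)$ of $\Lambda$. For large $N$, define a random vector
$$v=\sum_i t_iw^{(i)}+\sum_\alpha t'_\alpha u_\alpha.$$
The coefficients are independent uniform integers $t_i\in[1,\varepsilon N^{e_i}]$ and $t'_\alpha\in[1,\varepsilon N]$. This vector has three properties:

* $|v_i|\ll\varepsilon N^{e_i}$, with a constant independent of $\varepsilon$;
* each value of $v_i$ has probability $O_\varepsilon(N^{-e_i})$;
* translation by a fixed element of $\Lambda$ changes the law of $v$ by $o(1)$ in total variation.

Put $i$ and $j$ in the same *class* if the corresponding coordinates are proportional on $V$. For each class $C$, write $v_i=a_iL_C(v)$ for $i\in C$, where $L_C:\Lambda\to\mathbb Z$ is a surjective homomorphism and $a_i\in\mathbb Z\setminus\{0\}$. Choose $i_C\in C$ and put $s_C=L_C(w^{(i_C)})\ne0$. The exponent $e_i$ is constant on each class. By (C), a class consists either of wide variables or of a single narrow variable.

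Choose $W\in\mathbb N$ so that, for every integer $z^*$, all coefficients of $c_i(z^*+Wn)-c_i(z^*)$ lie in $a_is_C\mathbb Z$ whenever $i\in C$. Admissibility then depends only on $z$ modulo $W$. Fix an admissible $z^*$ with an integer solution $x^*$, and put
$$z_n=z^*+Wn,\qquad q(n)=x^*+c(z_n)-c(z^*).$$
The integer solutions above $z_n$ form the coset $q(n)+\Lambda$. For $i\in C$ we have
$$q_i(n)=x_i^*+a_is_C\,r_i(n),\qquad r_i\in\mathbb Z[n],\quad\deg r_i=d_i.$$
By (C), $r_i-r_j$ is nonconstant for distinct $i,j$ in the same class.

### 3.3 Independence

**Lemma 6.** *Let $C$ be a class or the whole set $\{1,\dots,k\}$. For all real continuous functions $F_i$ on $\Omega$,*
$$\mathbb E_{N<n\le2N}\ \max_{y\in Z(z_n)}\Big|\mathbb E_v\prod_{i\in C}F_i(T^{y_i+v_i}\omega_i)-\prod_{i\in C}\int F_i\,d\mu_i\Big|\longrightarrow0.$$

*Proof.* **A wide class.** Let $e$ be the common value of $d_i=e_i$ on $C$. Condition on all coefficients of $v$ except $t_{i_C}$. Then
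$$L_C(y-q(n)+v)=s_Ct+b,$$
where $0\le b<|s_C|$ is fixed, and $t$ is uniform on an interval of $\lfloor\varepsilon N^e\rfloor$ integers, all of size $O(N^e)$. The $i$th factor equals $g_{i,b}(t+r_i(n))$, where
$$g_{i,b}(t)=F_i\big(T^{x_i^*+a_i(s_Ct+b)}\omega_i\big).$$
This is a WM sequence of mean $\int F_i\,d\mu_i$. Apply Lemma 5 for each of the finitely many $b$.

**A narrow class $\{i\}$.** Write $d=d_i$, and assume $\int F_i\,d\mu_i=0$. Put
$$F_{i,H}=\mathbb E_{h\le H}\,F_i\circ T^{hw_i^{(i)}}.$$
By the near-invariance of $v$, replacing $F_i$ by $F_{i,H}$ costs $o(1)$.

For each $n$ choose a maximizing $y$. Let $\tau=y_i+v_i$, with $n$ and $v$ both random. Then $\tau=az_n^d+O(N^{d-1})$ for a constant $a>0$, so each value of $\tau$ arises from $O(1)$ values of $n$. Hence $|\tau|\ll N^d$, and each value has probability $O_\varepsilon(N^{-d})$. Genericity gives
$$\limsup_N\ \mathbb E\,|F_{i,H}(T^\tau\omega_i)|\ll_\varepsilon\int|F_{i,H}|\,d\mu_i.$$
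The right side tends to $0$ as $H\to\infty$, by the mean ergodic theorem.

**All the variables.** Suppose the assertion fails. Apply the two preceding cases to a countable dense family of functions, and use Markov's inequality and compactness. We obtain a sequence of triples $(N,n,y)$ along which the laws of $(T^{y_i+v_i}\omega_i)_{i\le k}$ converge to a measure $\nu\ne\bigotimes_i\mu_i$ whose marginal on each class is the product measure. By near-invariance, $\nu$ is invariant under $T^{u_1}\times\dots\times T^{u_k}$ for every $u\in\Lambda$.

We show by induction that $\nu$ is the product measure on every union of classes, which is a contradiction. Suppose this holds on a union $C'$, and let $C$ be another class. No coordinate in $C'$ vanishes on $\ker L_C$. So some $u\in\ker L_C$ has $u_j\ne0$ for all $j\in C'$.

This $u$ acts trivially on $\Omega^C$. By weak mixing, it acts ergodically on $(\Omega^{C'},\bigotimes_{j\in C'}\mu_j)$. Averaging over the multiples of $u$, the mean ergodic theorem gives
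$$\int F\otimes G\,d\nu=\int F\,d\nu\int G\,d\nu$$
for continuous $F$ on $\Omega^C$ and $G$ on $\Omega^{C'}$. This completes the induction. ∎

### 3.4 Completion of the proof

Let $N<n\le 2N$. Let $P'$ be the dilate of $P^*(z_n)$ about $c(z_n)$ by the factor $1-C_0\varepsilon$, where $C_0$ is a large constant. By (4) and convexity, $P'+v\subset P^*(z_n)$ for every possible $v$.

Both bodies have inradius tending to infinity in $q(n)+V$. Their numbers of lattice points are therefore asymptotic to their volumes divided by the covolume of $\Lambda$. Hence
$$|Z(z_n)\,\triangle\,(Z(z_n)+v)|\le(O(\varepsilon)+o(1))\,|Z(z_n)|.$$
So the left side of (3) at $z=z_n$ equals
$$\mathbb E_{y\in Z(z_n)}\,\mathbb E_v\prod_i\omega_i(y_i+v_i)+O(\varepsilon)+o(1).$$

Apply Lemma 6 with $F_i(\omega)=\omega(0)$, and then let $\varepsilon\to0$. The absolute error in (3) tends to $0$ on average over $N<n\le2N$. It therefore tends to $0$ outside a set of density zero. There are finitely many admissible classes modulo $W$, so (3) follows.

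Finally, a WM set $A$ has relative density $d(A)$ in every residue class. So (3), with all $A_i=A$, gives a solution with $z\in A$ as well. This proves Theorem 1. ∎

## 4. Proof of Corollary 2

**Part 1.** The system is reduced and satisfies (A). Condition (B) requires each $p_i$ to have positive degree and positive leading coefficient. In that case $x$ ranges over $[0,\min_jp_j(z)]$, and $y_i$ has maximum $p_i(z)$. The identities relevant to (C) are $y_i=-x+p_i$ and $y_j=y_i+(p_j-p_i)$. So (C) says exactly that the degrees agree and the differences are nonconstant.

**Part 2.** Necessity follows from Lemma 4. For sufficiency, first identify equal variables. There are finitely many identities $x_j=\lambda x_i+r(z_1,\dots,z_s)$ with $i\ne j$, and each has nonconstant $r$. Choose $u\in\mathbb N^s$ at which none of the top-degree forms of these $r$ vanishes.

Take an integer solution $(z^*,x^*)$. Since $B$ has full row rank, there is $W$ such that every $z\equiv z^*\pmod W$ extends to an integer solution. For each $b\in\mathbb N^s$, the system
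$$Bx=p\bigl(z^*+W(b+nu)\bigr)$$
in $(n,x)$ satisfies (A)–(C). By (3), it has a solution $x\in A^k$ for a set of $n$ of density one.

By genericity and the mean ergodic theorem, $\mathbb E_{b_j\le H}1_A(z_j^*+Wb_j+Wu_jn)$ is close to $d(A)$ in mean over $n$, for large $H$. Multiply these averages over $j$. It follows that, for some $b$, the set of $n$ with $z^*+W(b+nu)\in A^s$ has positive upper density. This set meets the density-one set above. ∎

## 5. Proof of Theorem 3, part 1

Let $\mathcal X\subset\{0,1\}^{\mathbb Q_+}$ be the compact space of indicators of subsets of $\mathbb Q_+$ with no Pythagorean triple. The multiplicative group $\mathbb Q_+$ acts by $(T_r\omega)(s)=\omega(rs)$. Put $E=\{\omega:\omega(1)=1\}$. Let $\delta_*$ be the maximum of $\mu(E)$ over invariant probability measures $\mu$. It is attained, by compactness.

Suppose $A\subset\mathbb N$ has no triple. Averaging the point masses at $T_r1_A$ over Følner sets shows that the upper multiplicative density of $A$ is at most $\delta_*$. If $A$ is WM, then each set $\{n:rn\in A\}$ has density $d(A)$. Averaging the point masses at $T_{rn}1_A$, first over $n\le N$ with $N\to\infty$ and then over $r$ in Følner sets, gives $d(A)\le\delta_*$.

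It remains to prove $\delta_*<1/2$. Suppose not. Taking a convex combination with the point mass at the empty set, we obtain an invariant $\mu$ with $\mu(E)=1/2$.

We first show that $\mu$ satisfies a parity law. As in [L], we average all three pair correlations at once. We then turn the parity law into a functional equation in characteristic $2$, and show that the equation has no solution.

### 5.1 Results on multiplicative functions

Let $\mathcal M$ be the compact group of homomorphisms from $\mathbb Q_+$ to the unit circle. A multiplicative function $f$ bounded by $1$ is *pretentious* if
$$\sum_p\frac{1-\operatorname{Re}\theta_p}{p}<\infty,\qquad\theta_p=f(p)\overline{\psi(p)}p^{-it},$$
for some primitive Dirichlet character $\psi$ and real $t$. Otherwise it is *aperiodic*. The pair $(\psi,t)$ is unique. The set $\mathcal M_{\rm pr}$ of pretentious elements of $\mathcal M$ and the map $f\mapsto(\psi,t)$ are Borel, since the graph of this map is $\sigma$-compact.

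**Vanishing** (Frantzikinakis–Host [FH, Theorem 9.7]). *Let $f_0,\dots,f_s$ be multiplicative functions bounded by $1$, extended evenly to $\mathbb Z$, with $f_1$ aperiodic. Let $L_1,\dots,L_s$ be nonzero integer linear forms, with $L_1$ proportional to none of the others. Then*
$$\mathbb E_{m,n\le N}\ f_0(m^2+n^2)\prod_{i=1}^s f_i(L_i(m,n))\longrightarrow0.$$

We use the following consequence.

**(V)** *Let $f\in\mathcal M$ be aperiodic, and let $P,P'$ be two different forms among $m^2-n^2$, $2mn$, $m^2+n^2$. Fix $\alpha,\beta>0$ and $q,q'\in\mathbb N$. Then the average of $f(P)\overline{f(P')}$ over $m\le\alpha N$, $n\le\beta N$ with $m\equiv1\pmod q$ and $q'\mid n$ tends to $0$.*

To deduce this, expand the condition on $m$ in Dirichlet characters. The function $1_{q'\mid n}=\prod_{p^a\|q'}(1-1_{p^a\nmid n})$ is a linear combination of multiplicative functions bounded by $1$. The indicator of the rectangle is approximated in mean by linear combinations of functions $(m/n)^{it}1_{\max(m,n)\le uN}$. Take $L_1=m+n$ if $m^2-n^2$ occurs, and $L_1=m$ otherwise. Twisting by Dirichlet characters and by $m^{it}$ preserves aperiodicity.

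**Concentration** ([FKM, §2]; the linear estimate originates in [KMPT]). *Let $f\in\mathcal M_{\rm pr}$. Put*
$$Q=\prod_{p\le K}p^{2K},\qquad F=\sum_{K<p\le N}\frac{\theta_p-1}{p},\qquad G=2\sum_{\substack{K<p\le N\\p\equiv1\ (4)}}\frac{\theta_p-1}{p}.$$
*Then $\lim_{K\to\infty}\limsup_{N\to\infty}$ of each of the following is zero:*
$$\mathbb E_{n\le N}\big|f(Qn+1)-(Qn)^{it}\exp F\big|,$$
$$\mathbb E_{m,n\le N}\big|f\big((Qm+1)^2+(Qn)^2\big)-\big(Q^2(m^2+n^2)\big)^{it}\exp G\big|.$$

### 5.2 The parity law

For integers $m,n$ with $mn(m^2-n^2)\ne0$, let
$$(a,b,c)=(|m^2-n^2|,\ 2|mn|,\ m^2+n^2),\qquad S(\omega)=\omega(a)+\omega(b)+\omega(c).$$
On $\mathcal X$ we have $S\in\{0,1,2\}$. Put $\eta(m,n)=\mu(S=1)$, the probability that $S$ is odd. Put $\eta=1$ for the degenerate pairs.

**Lemma 7.** $\mathbb E_{m,n\le N}\,\eta(m,n)\to0$.

*Proof.* Let $g=2\cdot1_E-1$ and $g_r=g\circ T_r$. By Bochner's theorem, there is a probability measure $\sigma$ on $\mathcal M$ with $\langle g_r,g_s\rangle=\int f(r/s)\,d\sigma(f)$.

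The function $Y=g_a+g_b+g_c=2S-3$ has integral zero and satisfies $3-2Y-Y^2=4\cdot1_{S=1}$. Integrating gives
$$-2\eta=\int\big(f(b/a)+f(b/c)+f(c/a)\big)\,d\sigma(f).\tag{5}$$
By (V) and dominated convergence, it suffices to prove $\sigma(\mathcal M_{\rm pr})=0$.

Define
$$u_N(f)=\exp\Big(-2i\sum_{p\le N,\ p\equiv3\ (4)}\frac{\operatorname{Im}\theta_p}{p}\Big)$$
on $\mathcal M_{\rm pr}$, and put $u_N=0$ elsewhere. Choose an infinite set $\mathcal N$ along which $u_N$ converges weakly in $L^2(\sigma)$, say to $u$.

Let $\mathbb E^*$ denote the average over the triples with parameters
$$(QRm+1,\ Qjn),\qquad m,n\le N,\quad j\in\Phi.$$
Here $Q$ is as above, $R\in\mathbb N$, and $\Phi$ belongs to a multiplicative Følner sequence. In this proof, $o(1)$ denotes a quantity whose absolute value has iterated limit superior zero, with the limits taken in this order:

1. $N\to\infty$ in $\mathcal N$;
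2. $K\to\infty$ in $\mathcal N$;
3. $R\to\infty$;
4. $\Phi$ runs through the Følner sequence.

We claim that for every $f\in\mathcal M$,
$$\begin{gathered}
\mathbb E^*f(b/a)=1_{f=1}+o(1),\qquad \mathbb E^*f(b/c)=1_{f=1}+o(1),\\
\mathbb E^*f(c/a)=u_N(f)\overline{u_K(f)}+o(1).
\end{gathered}\tag{6}$$
For aperiodic $f$ this follows from (V). For pretentious $f$, note that
$$a=|Q(Rm-jn)+1|\,\bigl(Q(Rm+jn)+1\bigr).$$
Apply the concentration estimates at scales $2RN$ and $RN$, respectively. Restricting to the values $Rm\pm jn$ and the pairs $(Rm,jn)$ multiplies the mean errors by $O(R^2)$. This is harmless in our order of limits. The change of scale alters $F$ and $G$ by $o(1)$. Also $jn\le\sqrt R\,m$ outside a proportion $o(1)$ of the parameters. Thus, with errors that are $o(1)$ in mean absolute value,
$$f(a)\approx(QRm)^{2it}\exp(2F),\qquad f(c)\approx(QRm)^{2it}\exp G.$$

These main terms do not involve $j$, whereas $f(b)=f(j)\,f(2Qn(QRm+1))$. Since $\mathbb E_{j\in\Phi}f(j)\to0$ for $f\ne1$, the first two assertions of (6) follow. The third follows because $\operatorname{Re}F$ and $\operatorname{Re}G$ are $o(1)$, so that $\exp(G+2\bar F)=u_N\overline{u_K}+o(1)$.

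All errors are bounded, so Fatou's lemma allows us to integrate (6). By (5),
$$-2\,\mathbb E^*\eta=2\sigma(\{1\})+\|u\|_{L^2(\sigma)}^2+o(1).$$
As $\eta\ge0$, we get $\sigma(\{1\})=0$ and $\mathbb E^*\eta=o(1)$.

Outside $\{S=1\}$ we have $g_c=-g_ag_b$. Hence $\|g_{c/a}+g\,g_{b/a}\|_2=2\sqrt\eta$. Averaging, and using $|g|=1$, gives
$$\|\mathbb E^*g_{c/a}\|_2=\|\mathbb E^*g_{b/a}\|_2+o(1).$$
By (6), the squares of these norms are $\sigma(\mathcal M_{\rm pr})+o(1)$ and $\sigma(\{1\})+o(1)$, respectively. Therefore $\sigma(\mathcal M_{\rm pr})=0$. ∎

### 5.3 A functional equation

The function $\eta$ is even in each variable. A nonsingular integer matrix $\gamma$ maps $[1,N]^2$ injectively into a box of side $O(N)$. So Lemma 7 also holds for $\eta\circ\gamma$. By diagonalization, there are pairs $(m_l,n_l)\in\mathbb N^2$ with
$$\eta(\gamma(m_l,n_l))\longrightarrow0\quad\text{for every such }\gamma.\tag{7}$$

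Let $\Gamma$ be the multiplicative group of sequences in $\mathbb Q_+$, modulo eventual equality. It contains $\mathbb Q_+$ as the constant sequences. In the group ring $\mathbb F_2[\Gamma]$, consider the elements $\sum_i[r^{(i)}]$ such that
$$\mu\Big\{\omega:\ \sum_i\omega(r_l^{(i)})\text{ is odd}\Big\}\longrightarrow0\qquad(l\to\infty).$$
They form an ideal, because $\mu$ is invariant. The ideal is proper, because $\mu(E)>0$. Take the quotient by a maximal ideal containing it. This gives a field $\mathbb F$ of characteristic $2$ and a homomorphism $\chi:\Gamma\to\mathbb F^\times$. For each sequence of triples in (7), and for its multiples by elements of $\Gamma$, we have $\chi(a)+\chi(b)=\chi(c)$.

Let $X=(m_l/n_l)_l$, and put $\xi(x)=\chi(|X+x|)$ for $x\in\mathbb Z$. By (7), the terms of $X+x$ are eventually nonzero. Write $Y=X+x$, and let $h$ be a nonzero integer. The parameter pairs $(Y,6h)$ and $(Y-12h,\,2Y+6h)$ give, up to signs, the triples
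$$\big((Y-6h)(Y+6h),\ \ 12hY,\ \ Y^2+36h^2\big),$$
$$\big(3(Y+18h)(Y-2h),\ \ 4(Y-12h)(Y+3h),\ \ 5(Y^2+36h^2)\big).$$
We thus have two expressions for $\chi(Y^2+36h^2)$. With $c_1=\chi(4/5)$ and $c_2=\chi(3/5)$, they give
$$\begin{aligned}
&\xi(x-6h)\xi(x+6h)+\chi(12|h|)\,\xi(x)\\
&\qquad=c_1\xi(x-12h)\xi(x+3h)+c_2\xi(x+18h)\xi(x-2h)\ \ne\ 0.
\end{aligned}\tag{8}$$
The next lemma gives the required contradiction.

**Lemma 8.** *Let $\mathbb F$ be a field of characteristic $2$, and let $\chi:\mathbb Q_+\to\mathbb F^\times$ be a homomorphism. No function $\xi:\mathbb Z\to\mathbb F^\times$ satisfies (8) for all integers $x$ and $h\ne0$.*

*Proof.* Suppose $\xi$ does. The left side of (8) is even in $h$, so
$$\begin{aligned}
&c_1\big[\xi(x-12h)\xi(x+3h)+\xi(x+12h)\xi(x-3h)\big]\\
&\quad+c_2\big[\xi(x+18h)\xi(x-2h)+\xi(x-18h)\xi(x+2h)\big]=0.
\end{aligned}\tag{9}$$
This equation is preserved if we restrict $\xi$ to an arithmetic progression or multiply it by a constant.

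**Step 1: passage to a local field.** With $h=1$, equation (9) determines $\xi$ in both directions from $36$ consecutive values. Then (8) determines $\chi$. So all values of $\xi$ and $\chi$ lie in the fraction field of
$$\mathcal R=\mathbb F_2\big[\chi(2)^{\pm1},c_1^{\pm1},c_2^{\pm1},\xi(0),\dots,\xi(35)\big].$$
By Noether normalization, $\mathcal R$ is finite over a polynomial ring. Send the variables of that ring to algebraically independent elements of $\mathbb F_2[[\tau]]$, and extend the embedding. This embeds $\mathcal R$ in the ring of integers $\mathcal O$ of a finite extension of $\mathbb F_2((\tau))$.

We may therefore assume that $\mathbb F$ is a local field in which $\chi(2),c_1,c_2$ are units. Let $\mathfrak m$ be the maximal ideal of $\mathcal O$, and let $\rho<1$ be the absolute value of a uniformizer. The residue field is finite.

**Step 2: $\xi$ is nearly constant on a progression of length $36$.** Let $v(x)$ be the valuation of $\xi(x)$. Two of the four terms in (9) must have equal valuation. Colour $(x,h)\in\mathbb Z\times\mathbb N$ by a choice of such a pair of terms. By Gallai's theorem, for every $L$ there is a monochromatic grid $(x_0,h_0)+d\{-L,\dots,L\}^2$. On it,
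$$v_1(i+\alpha_1j)+v_2(i+\alpha_2j)=v_3(i+\alpha_3j)+v_4(i+\alpha_4j)\qquad(|i|,|j|\le L).$$
Here the $\alpha_s$ are distinct elements of $\{\pm2,\pm3,\pm12,\pm18\}$, and $v_s(i)=v(x_0+\alpha_sh_0+di)$.

Take differences in the directions $(-\alpha_s,1)$ for $s=2,3,4$. Writing $\Delta_aw(i)=w(i+a)-w(i)$, we obtain
$$\Delta_{\alpha_1-\alpha_2}\Delta_{\alpha_1-\alpha_3}\Delta_{\alpha_1-\alpha_4}v_1(i)=0\qquad(|i|\le L-O(1)).$$
Hence $\Delta_D^3v_1=0$ in a similar range, where $D=\prod_{s=2}^4|\alpha_1-\alpha_s|$. So $v$ is a polynomial of degree at most two on arbitrarily long progressions.

Parametrize such a progression so that the valuation is $w(x)=\beta_2x^2+\beta_1x+\beta_0$. Apply (9) along it with $h=1$. After subtracting $2w(x)$, the four valuations are
$$\pm9w'(x)+153\beta_2,\qquad\pm16w'(x)+328\beta_2.$$
Two of them agree, so $w'(x)\in\{0,\pm7\beta_2,\pm25\beta_2\}$. This holds for more than five values of $x$, which forces $\beta_2=0$ and then $\beta_1=0$.

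Thus $v$ is constant on arbitrarily long progressions. On such a progression, divide $\xi$ by its first value and colour by residues modulo $\mathfrak m$. Van der Waerden's theorem gives new integers $x_0$ and $d\ge1$ such that
$$y_i:=\xi(x_0+di)/\xi(x_0)\in1+\mathfrak m\qquad(0\le i\le35).$$

**Step 3: approximate periodicity.** Define $y_i$ by the same formula for all $i\in\mathbb Z$. By (9),
$$y_{i+36}=\frac{c_1y_{i+6}y_{i+21}+c_1y_{i+30}y_{i+15}+c_2y_iy_{i+20}}{c_2y_{i+16}}.$$
This recurrence and its reflection show that $y_i\in1+\mathfrak m$ for all $i$. The recurrence defines a map $\Theta$ from $U=(1+\mathfrak m)^{36}$ to itself that advances a window of $36$ terms by one place.

Around $(1,\dots,1)$, the map $\Theta$ is given by power series with coefficients in $\mathcal O$. Its linear part $J$ is a companion matrix of determinant $1$. In the maximum norm, therefore,
$$\|\Theta^n\mathbf y-\Theta^n\mathbf y'-J^n(\mathbf y-\mathbf y')\|\le\rho\,\|\mathbf y-\mathbf y'\|\qquad(\mathbf y,\mathbf y'\in U,\ n\ge1).$$
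Choose $P\geq1$ with $J^P\equiv I\pmod{\mathfrak m}$, and let $\Xi$ be any positive power of $\Theta^P$. Apply the estimate for $\Xi$ to the points $\Xi\mathbf y$ and $\mathbf y$. Since $2=0$ in $\mathbb F$,
$$\|\Xi^2\mathbf y-\mathbf y\|\le\rho\,\|\Xi\mathbf y-\mathbf y\|.$$
By induction, $\|\Theta^{2^kP}\mathbf y-\mathbf y\|\le\rho^{k+1}$ on $U$. The ultrametric inequality then gives
$$|y_{i+2^kPn}-y_i|\le\rho^{k+1}\qquad(i,n\in\mathbb Z).\tag{10}$$

**Step 4: the contradiction.** Fix $x\in x_0+d\mathbb Z$ and $j\in\mathbb N$. Put $h=2^kPdj$ in (8) and divide by $\xi(x)^2$. By (10),
$$\frac{\chi(12Pd)\,\chi(2)^k}{\xi(x)}\,\chi(j)\longrightarrow1+c_1+c_2\qquad(k\to\infty).$$
Because $\chi(2)$ is a unit, the left side has constant nonzero absolute value. So the limit is nonzero. It does not depend on $j$, and hence $\chi(j)=1$ for every $j$.

It follows that $c_1=c_2=1$. The same limit now gives $\xi(x)=1$ throughout $x_0+d\mathbb Z$. At $(x,h)=(x_0,d)$, the left side of (8) is then $1+1=0$, a contradiction. ∎

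This proves $\delta_*<1/2$, and with it part 1 of Theorem 3.

## 6. Proof of Theorem 3, part 2

Bergelson observed that a set of the form $\{n:n^2\alpha\in I\bmod 1\}$ has no Pythagorean triple if $I$ is sum-free (see [FKM, §1.2]). Such a set is not weakly mixing. We let $\alpha$ depend on a prime factor of $n$.

Let $\mathcal P_j$ be the set of primes $p\equiv3\pmod4$ with $j<p\le j^{\mathrm e^2}$. By Mertens' theorem in progressions,
$$\sum_{p\in\mathcal P_j}\frac1p\to1,\qquad\sum_{p\in\mathcal P_j\triangle\mathcal P_{j+1}}\frac1p\to0.\tag{11}$$
Let $A_j$ be the set of $n$ that have exactly one prime divisor $p$ in $\mathcal P_j$ and satisfy $\{n^2\sqrt p\}\in(1/3,2/3)$ for that $p$.

**The set $A_j$ has no triple.** Suppose $x^2+y^2=z^2$ with $x,y,z\in A_j$. The prime attached to $z$ is $3$ modulo $4$, so it divides $x$ and $y$. All three numbers therefore have the same attached prime. But $(1/3,2/3)$ is sum-free modulo $1$.

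**The statistics of $A_j$.** Fix a finite set $H$ of nonnegative integers, and let $j>\max H$. By the Chinese remainder theorem, the $n$ for which every $n+h$, $h\in H$, has exactly one prime divisor in $\mathcal P_j$ have density
$$\sum_{(p_h)\text{ distinct in }\mathcal P_j}\ \prod_{h\in H}\frac1{p_h}\prod_{p\in\mathcal P_j\setminus\{p_h:\,h\in H\}}\Big(1-\frac{|H|}p\Big).$$
By (11), this tends to $\mathrm e^{-|H|}$ as $j\to\infty$.

On each residue class modulo $\prod_{p\in\mathcal P_j}p$ that is counted here, the primes $p_h$ are fixed and distinct. The numbers $1$ and $\sqrt{p_h}$ are linearly independent over $\mathbb Q$. By Weyl's theorem, $((n+h)^2\sqrt{p_h})_{h\in H}$ is equidistributed modulo $1$ along the class. Hence the density of $\{n:n+H\subset A_j\}$ exists and tends to $(3\mathrm e)^{-|H|}$.

**Gluing.** Put $B_j=A_j\cap A_{j+1}$. By (11), the upper density of $A_j\setminus B_j$ tends to $0$. So the upper and lower densities of $\{n:n+H\subset B_j\}$ also tend to $(3\mathrm e)^{-|H|}$. We can therefore choose increasing integers $N_j$, with $N_{j+1}\ge N_j^2$, such that for every fixed $H$,
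$$\sup_{N\ge N_j}\Big|\frac{\#\{n\le N:n+H\subset B_j\}}N-(3\mathrm e)^{-|H|}\Big|\longrightarrow0\qquad(j\to\infty).$$
Define
$$A=\bigcup_j\big(B_j\cap[N_j,N_{j+1})\big).$$

For $N_j\le N<N_{j+1}$, count separately on $[N_{j-1},N_j)$ and on $[N_j,N]$. The earlier integers contribute $O(\sqrt N)$. This shows that $\{n:n+H\subset A\}$ has density $(3\mathrm e)^{-|H|}$ for every $H$. So $A$ is generic for the Bernoulli measure of density $1/(3\mathrm e)$, and is a WM set.

Finally, suppose $x^2+y^2=z^2$ with $x,y,z\in A$ and $N_j\le z<N_{j+1}$. Then $x^2=(z-y)(z+y)>z$, and likewise $y^2>z$. So each of $x,y,z$ lies in the $j$th block of $A$ or in the preceding one. Both blocks are contained in $A_j$, which has no triple. This contradiction completes the proof. ∎
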